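\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\MLAR}{\mathsf{MLAR}}
\newcommand{\MLARfin}{\mathsf{MLAR}^{\mathit{fin}}}
\newcommand{\MLARall}{\mathsf{MLAR}^{\mathit{all}}}
\newcommand{\refi}{\rightsquigarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EX}{\exists\mathsf{X}\,}
\newcommand{\AX}{\forall\mathsf{X}\,}
\newcommand{\EF}{\exists\mathsf{F}\,}
\newcommand{\AF}{\forall\mathsf{F}\,}
\newcommand{\EG}{\exists\mathsf{G}\,}
\newcommand{\AG}{\forall\mathsf{G}\,}
\newcommand{\un}{\underline{n}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Short Proofs for the Modal Logic of Abstraction Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
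\maketitle

\begin{abstract}
Piribauer and Zschuppe studied the modal principles that CTL properties obey when $\Diamond$ is read as ``in some refinement''. Their main theorem bounds the resulting logics for the finite abstractions of a transition system, for all its abstractions, and for the class of all transition systems. We give a short proof based on one labeling lemma and three small constructions. From modal logic, it needs only the finite model property of $\mathsf{S4.2}$ and $\mathsf{S4.2.1}$. One clause of the original statement is false: $\mathsf{S4.2.1}$ need not be valid on the class of all abstractions of an infinite system. We give a counterexample, determine exactly when this clause holds, and prove all other clauses as stated.
\end{abstract}

\section{Introduction}

A system that is too large to be model checked is often replaced by an abstraction, which is then refined until it is precise enough. Along the way, a property written in computation tree logic (CTL) can change its truth value many times. Piribauer and Zschuppe~\cite{PZ} asked which laws these changes obey.

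\runin{Abstractions and modalities.}
An abstraction merges equally labeled states and keeps the images of all transitions. Refinement is the converse relation. Read $\Diamond$ as ``in some refinement'' and $\Box$ as ``in every refinement'', and let the propositional variables range over CTL properties. The formulas that are always true form a \emph{modal logic of abstraction refinement}. It is denoted by $\MLARfin_\cT$ if the worlds are the finite abstractions of a system $\cT$, by $\MLARall_\cT$ if they are all abstractions of $\cT$, and by $\MLAR$ if they are all transition systems.

\runin{Contributions.}
We prove the main theorem of~\cite{PZ}, with one necessary correction. Call $\cT$ \emph{stable} if every system that is both an abstraction and a refinement of $\cT$ satisfies the same CTL formulas as $\cT$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item $\mathsf{S4.2}\subseteq\MLARfin_\cT$ for every $\cT$, with equality for some $\cT$.
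\item $\mathsf{S4.2.1}\subseteq\MLARall_\cT$ if and only if $\cT$ is stable, and $\mathsf{S4.2.1}=\MLARall_\cT$ for some $\cT$. For every $\cT$, we have $\mathsf{S4.2}\subseteq\MLARall_\cT$.
\item $\mathsf{S4.1}\subseteq\MLAR\subseteq\mathsf{S4.2.1}\cap\mathsf{S4FPF}$.
\end{enumerate}
If refinement is restricted to the splitting of equivalence classes, then item~1 remains true, and $\mathsf{S4.2.1}\subseteq\MLARall_\cT$ holds for every $\cT$, with equality for some~$\cT$.
\end{theorem}

In~\cite{PZ}, the inclusion in item~2 is claimed for every $\cT$ under unrestricted refinement as well. Example~\ref{ex:unstable} refutes this claim. All other bounds are proved here at their original strength.

The simplification lies in the upper bounds. The original proof uses three criteria, for switches, restricted switches, and decisions. The first two rest on completeness theorems for pre-Boolean algebras and for inverted lollipops. We use a single criterion, Lemma~\ref{lem:control}, which labels an arbitrary finite rooted directed preorder directly. For item~1, a countdown replaces the infinitely many groups of linked paths that serve as switches in~\cite{PZ}. For item~2, the system is a single path. For item~3, we look only at the first transition, and both upper bounds become statements about finite families of sets.

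\runin{Related work.}
The closest work is~\cite{PZ}. Our lower bounds follow its arguments. We also borrow two of its devices: buttons made from infinitely many copies of a finite path, and pairs of consecutive states that may be merged into a loop.

Buttons and labelings are due to Hamkins and L\"owe~\cite{HL} and to Hamkins, Leibman, and L\"owe~\cite{HLL}. The latter paper also obtains switches by reading a growing quantity modulo a number, as we do in essence. Dials are taken from Hamkins and Linnebo~\cite{HLi}. Wo{\l}oszyn~\cite{W} gives a criterion for $\mathsf{S4.2.1}$ with buttons and restricted dials, again through the inverted lollipops of Inamdar and L\"owe~\cite{IL}. Lemma~\ref{lem:control} is a variant of these criteria. Its proof sends incomparable choices to the top of the frame, in the spirit of the baled trees of~\cite{HL}.

Saveliev and Shapirovsky~\cite{SS} obtain $\mathsf{S4.2.1}$ for the opposite relation, passing to quotients, with much stronger languages. The logic $\mathsf{S4FPF}$ coincides with the logic of chequered sets of van Benthem, Bezhanishvili, and Gehrke~\cite{BBG}; see Xiao~\cite{X} for this identification and for recent results on it.

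\section{Preliminaries}

We write $\un=\{0,\dots,n-1\}$. For the semantics of CTL, see~\cite{BK}.

\runin{Transition systems.}
Fix an infinite set of atomic propositions. A transition system consists of a set of states, a transition relation in which every state has a successor, a set of initial states, and a labeling of the states by sets of atomic propositions. It \emph{satisfies} a CTL formula if all its initial states do.

\runin{Abstractions and refinements.}
An \emph{abstraction function} $g\colon\cS'\to\cS$ is a label-preserving surjection on states that maps the transitions of $\cS'$ onto those of $\cS$ and the initial states of $\cS'$ onto those of $\cS$. If there is one, then $\cS$ is an \emph{abstraction} of $\cS'$, the system $\cS'$ is a \emph{refinement} of $\cS$, and we write $\cS\refi\cS'$. This relation is a preorder. Note that $g$ maps each path to a path with the same trace.

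Up to isomorphism, the abstractions of $\cT$ are its quotients $\cT/{\sim}$, where $\sim$ is an equivalence relation that relates only equally labeled states. If ${\approx}\subseteq{\sim}$, then $\cT/{\sim}\refi\cT/{\approx}$. Taking the relations $\sim$ themselves as worlds, ordered by reverse inclusion, gives the \emph{splitting order}. This is the equivalence class preserving refinement of~\cite{PZ}, to which the last sentence of Theorem~\ref{thm:main} refers.

\runin{Modal logic.}
The logics $\mathsf{S4.1}$, $\mathsf{S4.2}$, and $\mathsf{S4.2.1}$ are the normal extensions of $\mathsf{S4}$ by the first, the second, and both of
\[
(.1)\quad\Box\Diamond p\to\Diamond\Box p,\qquad\qquad(.2)\quad\Diamond\Box p\to\Box\Diamond p.
\]
The logic $\mathsf{S4FPF}$ consists of the formulas valid, for every $n$, on the poset of partial functions from $\un$ to $\{0,1\}$ ordered by extension.

A \emph{frame} $G$ is a preorder of worlds together with a Boolean algebra of \emph{admissible} sets of worlds. Its logic $\Lambda(G)$ consists of the formulas that are true at all worlds whenever the variables denote admissible sets. A finite preorder is regarded as a frame in which all sets are admissible.

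A \emph{root} of a preorder is an element below all elements. A \emph{greatest} element of a subset is a member that is above all its members; there can be several. We use the finite model property of $\mathsf{S4.2}$ and $\mathsf{S4.2.1}$ in the following form (see~\cite[Sects.~5.3 and~11.3]{CZ}).
\begin{itemize}
\item[]\textbf{(FMP)} A formula outside $\mathsf{S4.2}$ fails on some finite preorder with a root and a greatest element. A formula outside $\mathsf{S4.2.1}$ fails on some finite preorder with a root and exactly one greatest element.
\end{itemize}

\section{Modal logic of abstraction refinement}

\subsection{Defining the modal logic}

A class $\cC$ of transition systems becomes a frame when it is ordered by $\refi$ and the admissible sets are the Boolean combinations of the sets $\{\cS\in\cC\mid\cS\vDash\Phi\}$ for CTL formulas $\Phi$. Let $\cF_\cT$ be the class of finite abstractions of $\cT$, let $\cA_\cT$ be the class of all its abstractions, and let $\mathfrak A$ be the class of all transition systems. Then
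\[
\MLARfin_\cT=\Lambda(\cF_\cT),\qquad\MLARall_\cT=\Lambda(\cA_\cT),\qquad\MLAR=\Lambda(\mathfrak A).
\]

\begin{remark}
Closure of the admissible sets under Boolean operations is required in~\cite{PZ}. It is automatic if all systems in $\cC$ have exactly one initial state, as in our witnesses for items~1 and~2. On $\mathfrak A$ it must be imposed, and item~3 depends on it. Indeed, the disjoint union of two refinements is a refinement, and it fails every CTL formula that either of them fails. If each variable had to denote a single set $\{\cS\mid\cS\vDash\Phi\}$, then $\Diamond\neg p\land\Diamond\neg q\to\Diamond(\neg p\land\neg q)$ would be valid. This formula is in neither $\mathsf{S4.2.1}$ nor $\mathsf{S4FPF}$.
\end{remark}

\subsection{Lower bounds}

Call a world \emph{settled} if all worlds above it satisfy the same CTL formulas as it does. Thus $\cT$ is stable exactly if it is settled in $\cA_\cT$.

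\begin{lemma}\label{lem:sound}
Each of the frames above validates $\mathsf{S4}$. It validates $\mathsf{S4.2}$ if it is directed, $\mathsf{S4.1}$ if every world is below a settled one, and $\mathsf{S4.2.1}$ if both conditions hold.
\end{lemma}

\begin{proof}
Fix an admissible valuation. Modus ponens and necessitation preserve truth at all worlds, so it suffices to check the substitution instances of the axioms. For $\mathsf{S4}$ and $(.2)$, this is standard. By induction, every modal formula $\psi$ has a constant truth value on the worlds above a settled world $y$. So if $\Box\Diamond\psi$ holds at a world below $y$, then $\Box\psi$ holds at $y$. This gives all instances of $(.1)$. \qed
\end{proof}

\begin{proposition}\label{prop:lower}
For every $\cT$, both $\MLARfin_\cT$ and $\MLARall_\cT$ contain $\mathsf{S4.2}$, in either order. The logic $\MLARall_\cT$ contains $\mathsf{S4.2.1}$ if and only if $\cT$ is stable. In the splitting order, it always does.
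\end{proposition}

\begin{proof}
The quotients by $\sim$ and $\approx$ are both refined by the quotient by ${\sim}\cap{\approx}$, which is finite if they are. So the frames are directed. Every world of $\cA_\cT$ is below $\cT$, and $\cT$ is settled if it is stable or if the splitting order is used. Now apply Lemma~\ref{lem:sound}.

If $\cT$ is not stable, some CTL formula distinguishes $\cT$ from a system $\cS\in\cA_\cT$ with $\cT\refi\cS$. Let $p$ denote this formula. Every world is below both $\cT$ and $\cS$, so $\Box\Diamond p\land\Box\Diamond\neg p$ holds and $(.1)$ fails. \qed
\end{proof}

Every finite system is stable, since a bijective abstraction function is an isomorphism. Infinite systems need not be.

\begin{example}\label{ex:unstable}
The initial state $s$ of $\cT$ has the successors $x_i,y_i$ for $i\in\mathbb N$ and $z$, all with empty label. The states $s,b,c,e$ are labeled by their names, and $b,c,e$ have self-loops. The remaining transitions are
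\[
x_i\to b,\qquad y_i\to c,\qquad z\to b,\quad z\to c,\quad z\to e.
\]
Let $\cS$ be the abstraction that merges $x_0$ and $y_0$. Merging the resulting state with $z$ gives a copy of $\cT$, so $\cS\refi\cT\refi\cS$. However, $\EX(\EX b\land\EX c\land\neg\EX e)$ holds in $\cS$ and fails in $\cT$. Hence $(.1)\notin\MLARall_\cT$.
\end{example}

\begin{proposition}\label{prop:lowerMLAR}
$\mathsf{S4.1}\subseteq\MLAR$.
\end{proposition}

\begin{proof}
Given $\cS$, choose a path from each initial state. Let $\cS^*$ be the disjoint union of a copy of $\cS$ without initial states and, for each chosen path, an infinite chain with the same trace whose first state is initial. Then $\cS\refi\cS^*$. Every reachable state of $\cS^*$ has exactly one successor. Hence any abstraction function $\cR\to\cS^*$ is a bisimulation on reachable states. It maps the initial states onto the initial states, so $\cR$ and $\cS^*$ satisfy the same CTL formulas. Thus $\cS^*$ is settled, and Lemma~\ref{lem:sound} applies. \qed
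\end{proof}

\section{Upper bounds}

\subsection{Control statements}

Let $G$ be a frame with preorder $\le$. A map from its worlds to a finite set is \emph{definable} if all its fibers are admissible. A \emph{labeling} of a finite preorder $(F,\preccurlyeq)$ in $G$ is a definable surjection $\ell\colon G\to F$ such that
\begin{itemize}
\item[]\emph{(forth)} if $x\le y$, then $\ell(x)\preccurlyeq\ell(y)$;
\item[]\emph{(back)} if $\ell(x)\preccurlyeq v$, then $\ell(y)=v$ for some $y\ge x$.
\end{itemize}
Any valuation on $F$ pulls back along $\ell$ to an admissible valuation on $G$. By induction on formulas, $x$ and $\ell(x)$ then satisfy the same modal formulas. So a labeling gives $\Lambda(G)\subseteq\Lambda(F)$. Since truth at a world depends only on the worlds above it, it is enough to have a labeling on an upward closed part of $G$.

\begin{definition}
For $n\ge1$, an \emph{$n$-control} on $G$ is a pair of definable maps $P\colon G\to2^{\un}$ (the pushed buttons) and $d\colon G\to\un$ (the dial) such that:
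\begin{itemize}
\item[] \emph{(C1)} $P$ is monotone and takes the value $\emptyset$.
\item[] \emph{(C2)} For all $x$ and all $v<n$, some $y\ge x$ has $P(y)=P(x)\cup\{v\}$ and $d(y)=v$.
\end{itemize}
For a \emph{restricted} $n$-control, \emph{(C2)} is required only when $P(x)\ne\un$.
\end{definition}

\begin{lemma}\label{lem:control}
Let $F$ be a preorder with $n$ elements that has a root and a greatest element. If $G$ has an $n$-control, then $\Lambda(G)\subseteq\Lambda(F)$. If the greatest element is unique, a restricted $n$-control suffices.
\end{lemma}

\begin{proof}
Assume that $F=(\un,\preccurlyeq)$ with root $0$. For a world $x$, put
\[
C(x)=\begin{cases}P(x)\cup\{0\}&\text{if any two elements of this set are $\preccurlyeq$-comparable,}\\ \un&\text{otherwise.}\end{cases}
\]
In both cases, $C(x)$ has a $\preccurlyeq$-greatest element. Let $\ell(x)=d(x)$ if $d(x)$ is one, and otherwise let $\ell(x)$ be the first one in numerical order. The map $\ell$ depends only on $P$ and $d$, so it is definable. Since $C$ is monotone, (forth) holds.

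For (back), let $\ell(x)\preccurlyeq v$ and take $y$ from (C2). As $v$ is an upper bound of $C(x)$, we have $C(y)=C(x)\cup\{v\}$. So $v=d(y)$ is greatest in $C(y)$, and $\ell(y)=v$. In the restricted case, we must also consider $P(x)=\un$. Then $\ell(x)$ is the unique greatest element of $F$, so $v=\ell(x)$ and we take $y=x$.

Finally, $P(x)=\emptyset$ gives $\ell(x)=0$, so $\ell$ is onto by (back). \qed
\end{proof}

By (FMP), $n$-controls for all $n$ yield the upper bound $\mathsf{S4.2}$, and restricted $n$-controls for all $n$ yield $\mathsf{S4.2.1}$.

\subsection{Upper bounds for the three logics}

\runin{Upper bound $\mathsf{S4.2}$.}
Every finite abstraction of an infinite countdown contains cycles. CTL can locate the point at which the cycles end, and refinement can move this point. This provides the dial.

\begin{theorem}\label{thm:fin}
There is a $\cT$ with $\MLARfin_\cT\subseteq\mathsf{S4.2}$, in either order.
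\end{theorem}

\begin{proof}
The system $\cT$ has one initial state $s$, labeled $\{s\}$, and two further parts.
\begin{itemize}
\item The \emph{countdown} has the states $k\in\mathbb N$, with $0\to0$ and with $s\to k\to k-1$ for $k\ge1$. The state $0$ is labeled $\{f\}$, the positive squares are labeled $\{m\}$, and the other numbers have empty label.
\item For each $v\in\mathbb N$, there are infinitely many disjoint \emph{$v$-threads}. A $v$-thread consists of states $t_0,\dots,t_v$, labeled $\{a\}$, with $s\to t_0\to\dots\to t_v\to0$.
\end{itemize}
In any abstraction, $s$ and $0$ form singleton classes, and thread states are never merged with countdown states. Define
\[
\beta_v=\EX(\forall\mathsf X)^v(a\land\AX f),\qquad
\delta_v=\EX\bigl(\EG\neg f\land\EX(\AF f\land(\exists\mathsf X)^v m)\bigr).
\]
Fix $n$. For $\cS\in\cF_\cT$, let $P(\cS)=\{v<n\mid\cS\vDash\beta_v\}$. Let $d(\cS)$ be the least $v<n$ with $\cS\vDash\delta_v$, or $0$ if there is none. We show that this is an $n$-control.

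\emph{(C1).} The formula $\beta_v$ says that, for some transition $s\to u$, all paths from $u$ have $a$ at position $v$ and $f$ at position $v+1$. In a refinement, this transition has a preimage $s\to u'$, and every trace from $u'$ is a trace from $u$. So $\beta_v$ persists. In the coarsest abstraction, the only state labeled $a$ has a self-loop, so $P=\emptyset$ there.

\emph{(C2).} Let $\cS=\cT/{\sim}$ be finite and let $v<n$. We split classes in two steps.

First, by the pigeonhole principle, two $v$-threads run through the same sequence of classes. Turn the states of one of them into singleton classes. The other thread still witnesses the old states and transitions, so the result is $\cS$ with one fresh $v$-thread added. This changes $P$ to $P(\cS)\cup\{v\}$.

Second, choose $j>v$ so large that $N=j^2+v$ exceeds all countdown states that lie in finite classes. Turn $1,\dots,N$ into singleton classes. This does not affect $P$, since no state labeled $a$ is reachable from the countdown. The states $0,\dots,N$ now satisfy $\AF f$. For $k>N$, the class $[k]$ is still infinite and so contains some $k'>k$. The path from $k'$ down to $k$ gives a cycle through $[k]$, so $[k]$ satisfies $\EG\neg f$. The only transition from a class of the second kind to one of the first kind is $[N+1]\to N$. Since thread classes cannot reach $m$, it follows that $\delta_w$ holds if and only if $N-w$ is a positive square. The least such $w$ is $v$, because $j^2\le N<(j+1)^2$.

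The resulting abstraction is finite, and it has $P=P(\cS)\cup\{v\}$ and $d=v$. \qed
\end{proof}

\runin{Upper bound $\mathsf{S4.2.1}$.}
When infinite abstractions are allowed, labels can forbid all unwanted merges. We use this to make the frame a power set.

\begin{theorem}\label{thm:all}
There is a stable $\cT$ with $\MLARall_\cT\subseteq\mathsf{S4.2.1}$, in either order.
\end{theorem}

\begin{proof}
Let $\cT$ be the path
\[
x_0\to y_0\to x_1\to y_1\to x_2\to y_2\to\cdots
\]
with initial state $x_0$. Label both $x_k$ and $y_k$ with the propositions $p_{n,v}$ for which $v<n$ and $k\equiv v\pmod n$. Different $k$ receive different labels. So the abstractions of $\cT$ are the systems $\cS_A$ for $A\subseteq\mathbb N$, in which $x_k$ and $y_k$ stay apart if $k\in A$ and are merged into a state with a self-loop if $k\notin A$. Counting the states with a given label shows that $\cS_A\refi\cS_B$ implies $A\subseteq B$, and the converse is clear. Hence both orders are inclusion, and $\cT=\cS_{\mathbb N}$ is stable.

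Fix $n$. If $A$ is infinite, let $P(\cS_A)=\un$. Otherwise, let $P(\cS_A)$ be the set of residues of $A$ modulo $n$. Let $d(\cS_A)$ be the residue of $\max A$ if this maximum exists, and $0$ otherwise. Condition (C1) is immediate. If $P(\cS_A)\neq\un$, then $A$ is finite, and (C2) follows by adding to $A$ a number $k\equiv v\pmod n$ above all its elements.

It remains to check definability. The formula $\lambda=\EG p_{2,0}\lor\EG p_{2,1}$ holds exactly at the merged states. Therefore
\[
\AG\EF\neg\lambda,\qquad\EF(p_{n,v}\land\neg\lambda),\qquad\EF(p_{n,v}\land\neg\lambda\land\AX\AG\lambda)
\]
express, respectively, that $A$ is infinite, that $A$ has an element with residue $v$, and that $A$ has a maximum with residue $v$. So $(P,d)$ is a restricted $n$-control. \qed
\end{proof}

\runin{Upper bounds $\mathsf{S4.2.1}$ and $\mathsf{S4FPF}$ for $\MLAR$.}
Let $K$ be a finite non-empty set of atomic propositions, and let $E_K$ be the set of all families of non-empty subsets of $K$. We give $E_K$ the Egli--Milner preorder (see~\cite{Pl}): $X\sqsubseteq Y$ if every member of $X$ includes a member of $Y$ and every member of $Y$ is included in a member of $X$. Note that $X\sqsubseteq Y$ and $\{k\}\in X$ imply $\{k\}\in Y$.

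\begin{lemma}\label{lem:types}
$\MLAR\subseteq\Lambda(E_K)$.
\end{lemma}

\begin{proof}
Consider the systems in which every successor of an initial state satisfies exactly one proposition from $K$. This class is closed under refinement. The \emph{type} of an initial state $x$ is the non-empty set $\tau(x)=\{k\in K\mid x\vDash\EX k\}$. Let $\ell(\cS)\in E_K$ be the family of the types that occur in $\cS$. We show that $\ell$ is a labeling.

It is definable, since $B\in\ell(\cS)$ if and only if $\cS$ does not satisfy
\[
\textstyle\neg\bigl(\bigwedge_{k\in B}\EX k\land\bigwedge_{k\in K\setminus B}\neg\EX k\bigr).
\]
It is onto: given $X\in E_K$, take a looping state labeled $\{k\}$ for each $k\in K$, and for each $B\in X$ an initial state whose successors are the states for $k\in B$. Condition (forth) holds because an abstraction function $g$ maps the initial states onto the initial states and satisfies $\tau(y)\subseteq\tau(g(y))$.

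For (back), let $\ell(\cS)\sqsubseteq Y$. Start with a copy of $\cS$ without initial states. For each initial state $x$ of $\cS$ and each $B\in Y$ with $B\subseteq\tau(x)$, add an initial state $(x,B)$ labeled like $x$. Its successors are the copies of those successors of $x$ that satisfy a proposition in $B$, so its type is $B$. Call the result $\cS'$. By the definition of $\sqsubseteq$, every initial $x$ and every $B\in Y$ occurs in some pair. Hence sending $(x,B)$ to $x$ and each copy to its original is an abstraction function, and $\ell(\cS')=Y$. \qed
\end{proof}

\begin{theorem}\label{thm:MLAR}
$\MLAR\subseteq\mathsf{S4.2.1}\cap\mathsf{S4FPF}$.
\end{theorem}

\begin{proof}
For $\mathsf{S4.2.1}$, fix $n$ and take $K=\un\cup\{*\}$, viewed as a set of atomic propositions. By Lemmas~\ref{lem:control} and~\ref{lem:types} and (FMP), it suffices to find a restricted $n$-control on $E_K$. Put
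\[
P(X)=\begin{cases}\{v<n\mid\{v\}\in X\}&\text{if }K\in X,\\ \un&\text{otherwise.}\end{cases}
\]
Let $d(X)$ be the least $v<n$ with $\{*,v\}\in X$, or $0$ if there is none. Along $\sqsubseteq$, singletons are never lost and $K$ is never gained. Together with $P(\{K\})=\emptyset$, this gives (C1). For (C2), suppose that $P(X)\ne\un$, so that $K\in X$. Let
\[
Y=\bigl(X\setminus\{\{*,w\}\mid w<n\}\bigr)\cup\bigl\{K,\{*\},\{v\},\{*,v\}\bigr\}.
\]
Every member of $X$ is kept or includes $\{*\}$, and every member of $Y$ is included in $K$. So $X\sqsubseteq Y$. Moreover, $P(Y)=P(X)\cup\{v\}$ and $d(Y)=v$.

For $\mathsf{S4FPF}$, take $K=\{a_i,b_i\mid i<n\}$ and $X_0=\{\{a_i,b_i\}\mid i<n\}$. To each $X\sqsupseteq X_0$, assign the partial function
\[
\ell(X)(i)=\begin{cases}1&\text{if }\{b_i\}\in X,\\0&\text{if no member of $X$ contains $b_i$,}\\\text{undefined}&\text{otherwise.}\end{cases}
\]
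The first two conditions persist along $\sqsubseteq$, which gives (forth). If $\ell(X)(i)$ is undefined, then $\{a_i,b_i\}$ is the only member of $X$ that contains $b_i$. Adding $\{b_i\}$ sets the value to $1$, and replacing $\{a_i,b_i\}$ by $\{a_i\}$ sets it to $0$. Both moves go up in $\sqsubseteq$ and change no other value, so repeating them gives (back). Since $\ell(X_0)$ is the empty function, $\ell$ is onto. Thus the poset of partial functions on $\un$ has a labeling above $X_0$, and Lemma~\ref{lem:types} finishes the proof. \qed
\end{proof}

\begin{remark}
Here the $n$ choices are made at different initial states, which keeps them independent. In~\cite{PZ}, they are placed one after the other behind a single initial state, and then a refinement can correlate them. The refinement that keeps only the path through all $a_i$ and the path through all $b_i$ leaves every choice open, but it rules out every mixed outcome. So the construction above also closes a gap in the original argument.
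\end{remark}

Propositions~\ref{prop:lower} and~\ref{prop:lowerMLAR} and Theorems~\ref{thm:fin}, \ref{thm:all}, and~\ref{thm:MLAR} together prove Theorem~\ref{thm:main}.

\section{Conclusion}

The upper bounds $\mathsf{S4.2}$ and $\mathsf{S4.2.1}$ have a common source: a growing set records the points of a finite frame requested so far, and a dial records the latest request. For the class of all systems, both known upper bounds already follow from the labels seen after one transition. We leave the exact value of $\MLAR$ open.

\runin{Discussion of the results.}
The correction to item~2 matters for the intended use of $(.1)$. One would like to conclude that $\cT$ satisfies $\Phi$ whenever every abstraction of $\cT$ can be refined within $\cA_\cT$ to satisfy $\Phi$. This inference is sound if refinement means splitting classes. For unrestricted refinement, it is sound for all CTL properties exactly when $\cT$ is stable.

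\begin{thebibliography}{99}

\bibitem{BK}
C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{BBG}
J.~van Benthem, G.~Bezhanishvili, and M.~Gehrke. Euclidean hierarchy in modal logic. \emph{Studia Logica} 75:327--344, 2003.

\bibitem{CZ}
A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford Logic Guides 35, Oxford University Press, 1997.

\bibitem{HLL}
J.~D. Hamkins, G.~Leibman, and B.~L\"owe. Structural connections between a forcing class and its modal logic. \emph{Israel J. Math.} 207:617--651, 2015.

\bibitem{HLi}
J.~D. Hamkins and {\O}.~Linnebo. The modal logic of set-theoretic potentialism and the potentialist maximality principles. \emph{Rev. Symb. Log.} 15:1--35, 2022.

\bibitem{HL}
J.~D. Hamkins and B.~L\"owe. The modal logic of forcing. \emph{Trans. Amer. Math. Soc.} 360:1793--1817, 2008.

\bibitem{IL}
T.~Inamdar and B.~L\"owe. The modal logic of inner models. \emph{J. Symb. Log.} 81:225--236, 2016.

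\bibitem{PZ}
J.~Piribauer and V.~Zschuppe. The modal logic of abstraction refinement. FoSSaCS 2026. Extended version: arXiv:2601.05897, January 2026.

\bibitem{Pl}
G.~D. Plotkin. A powerdomain construction. \emph{SIAM J. Comput.} 5:452--487, 1976.

\bibitem{SS}
D.~I. Saveliev and I.~B. Shapirovsky. On modal logics of model-theoretic relations. \emph{Studia Logica} 108:989--1017, 2020.

\bibitem{W}
W.~A. Wo{\l}oszyn. The modal theory of linear orders. arXiv:2605.14182, 2026.

\bibitem{X}
H.~Xiao. Non-finite axiomatizability and undecidability of $\mathsf{Cheq}$. arXiv:2609.39577, 2026.

\end{thebibliography}

\end{document}
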